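# Unitary representations of the two-boundary Temperley-Lieb algebra and the Potts spectra within XXZ spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible unitary representations of the two-boundary Temperley-Lieb algebra for every number of sites and all real parameters. Each non-trivial one occurs in the open XXZ chain for exactly one value of the boundary parameter $b$. We then decompose the $Q$-state Potts chain, for every $Q$ and every length, with arbitrary local Hermitian boundary generators, which may involve extra boundary spins. This gives an exact rule for obtaining the Potts spectrum from XXZ spectra at all couplings. For loop weight below $2$, unitarity forces long chains onto exceptional points of the algebra. For $Q\ge4$ non-exceptional points also occur.

## 1 Introduction

In this paper we use the two-boundary Temperley-Lieb (2BTL) algebra to obtain the spectra of open Potts chains from those of open XXZ chains.

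Nichols [1] listed the single-site boundary generators of the $2$, $3$ and $4$-state Potts models. For $Q=2,3$ he found numerically that the spectrum with two boundary terms can be assembled from several XXZ chains, taken at exceptional values of a parameter $b$. He left open the structure of these Potts representations and a general rule for extracting their spectra.

Since then de Gier and Nichols [2] have constructed a path basis and found the exceptional values of $b$ for generic bulk and boundary parameters. Daugherty and Ram [3] classified the calibrated representations. Bowman et al. [4] gave a graded cellular structure and a conjecture for the decomposition numbers. Dubail, Jacobsen and Saleur [5] expanded the Markov trace of the loop model over generic modules. Ikhlef and Morin-Duchesne [6] decomposed the ADE height models over the ordinary and periodic algebras. These works do not give the decomposition of a Potts chain over the 2BTL algebra, where the parameters are not generic. We obtain it by using positivity.

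In section 2 we give the XXZ representation and find all local Hermitian boundary generators of the Potts chain. They correspond to $Q$ projectors with scalar sum, a problem studied by Kruglyak, Rabanovich and Samoilenko [7].

In section 3 we classify the unitary representations (Theorem 1). The treatment of the first boundary adapts the arguments of Jones [8] and Wenzl [9] to the blob algebra [10]. Unitarity for cyclotomic Hecke algebras, which have the blob algebra as a quotient, is studied in [11]. The second boundary leads to a locally scalar representation of a graph, in the sense of Kruglyak and Roiter [12]. Algebras in which distant projectors are orthogonal, rather than commuting, were treated in [13]. To our knowledge the 2BTL classification is new.

In section 4 we locate each unitary representation in the XXZ chain (Theorem 2) and decompose the Potts chain (Theorem 3). This proves the two-boundary tables of [1] for all lengths and extends them to all $Q$ and all these boundary terms. The appendix proves a closed formula for the multiplicities.

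## 2 Two-boundary Temperley-Lieb algebra

For $N\ge2$ the algebra $A_N$ has generators $p,e_1,\dots,e_{N-1},p'$ with

$$
\begin{gathered}
e_i^2=\delta e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad p^2=p,\qquad p'^2=p',\\
e_1pe_1=y\,e_1,\qquad e_{N-1}p'e_{N-1}=y'e_{N-1}.
\end{gathered}\tag{2.1}
$$

Generators that are not neighbours in the list commute. The boundary generators of [1] are $f_0=p/y$ and $f_N=p'/y'$. We write $B_n$ for the subalgebra generated by $p,e_1,\dots,e_{n-1}$, with $B_0=\mathbb C$.

A representation on a Hilbert space is *unitary* if all generators are self-adjoint. It is *trivial* if all $e_i$ vanish. There are four irreducible trivial representations, all one-dimensional.

We take $y,y'$ real and $\delta>0$. This loses nothing: the signs of the $e_i$ can be reversed, and for $\delta=0$ unitary representations are trivial. The Hamiltonians of interest are

$$
H=-a_0p-a_Np'-\sum_{i=1}^{N-1}a_ie_i ,\tag{2.2}
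$$

with arbitrary couplings.

### 2.1 Representations

#### 2.1.1 XXZ

Let $g\in SL_2(\mathbb C)$ have $\operatorname{tr}g^2=\delta$, and let $p,p'$ be rank one idempotents on $\mathbb C^2$. Write $\xi\wedge\eta=\det(\xi,\eta)$, and choose $t_+\in\operatorname{im}p$, $t_-\in\ker p$ with $t_+\wedge t_-=1$. Put

$$
\Omega=t_+\otimes g^{-1}t_--t_-\otimes g^{-1}t_+,\qquad \Omega^*(\xi\otimes\eta)=g\xi\wedge\eta .
$$

On $(\mathbb C^2)^{\otimes N}$ let $e_i=\Omega\Omega^*$ act on sites $i,i+1$, and let $p,p'$ act on the first and last sites. Direct expansion gives $\Omega^*\Omega=\delta$ and

$$
e_1(\xi\otimes\Omega)=-\Omega\otimes\xi,\qquad e_2(\Omega\otimes\xi)=-\xi\otimes\Omega .\tag{2.3}
$$

Hence (2.1) holds with $y=\operatorname{tr}(g^2p)$ and $y'=\operatorname{tr}(g^{-2}p')$. We denote any such representation by $V_N(\beta)$, where

$$
\beta=\operatorname{tr}\big(g^{-1}p'g^{-1}(1-p)\big)\quad(N\text{ even}),\qquad
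\beta=\operatorname{tr}(pp')\quad(N\text{ odd}).\tag{2.4}
$$

The parameter of [1] is $b=\beta/(yy')$; see section 4.1.

If $\delta=q+q^{-1}\ne2$ we can take $g=\operatorname{diag}(q^{-1/2},q^{1/2})$, which gives the XXZ chain with non-diagonal boundary terms. For $\delta=2$ and $g=1$ we get the XXX chain, with $y=y'=1$. Other values of $y,y'$ at $\delta=2$ need a non-diagonalizable $g$. This is the Jordanian limit of the XXZ chain [14].

All values of $(y,y',\beta)$ occur. In the basis $t_\pm$ put $G=g^2$, and put $Y=p'$ for odd $N$ and $Y=g^{-1}p'g^{-1}$ for even $N$. The parameters fix the diagonals of $G$ and $Y$. The conditions $\det G=1$ and $\det Y=0$ then fix $G_{12}G_{21}$ and $Y_{12}Y_{21}$. The one remaining trace condition fixes $G_{12}Y_{21}+G_{21}Y_{12}$. These three quantities can be prescribed freely, and $g=(G+1)/\sqrt{\delta+2}$.

#### 2.1.2 $Q$-state Potts

We allow finite-dimensional boundary Hilbert spaces $U,U'$, of dimensions $d,d'$. On $\mathcal H_L=U\otimes(\mathbb C^Q)^{\otimes L}\otimes U'$ we have $N=2L$, $\delta=\sqrt Q$ and

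$$
e_{2i-1}=\frac1{\sqrt Q}\sum_{a,a'}|a\rangle\langle a'|_i,\qquad
e_{2i}=\sqrt Q\sum_a|aa\rangle\langle aa|_{i,i+1}.
$$

**Proposition 1.** *An orthogonal projector $p$ acting on $U$ and the first $k<L$ sites obeys the left boundary relations if and only if*

$$
p=\sum_aP_a\otimes|a\rangle\langle a|_1,\qquad \sum_aP_a=\lambda\,\mathbf 1,\qquad \lambda=\delta y,\tag{2.5}
$$

*where the $P_a$ are orthogonal projectors on $U$.*

*Proof.* Since $p$ commutes with $e_{2k}$ and acts trivially on site $k+1$, it commutes with each $|a\rangle\langle a|_k$. If $k\ge2$ it also commutes with $e_{2k-1}$. These operators generate all matrices on site $k$, so $p$ acts trivially there. We thus descend to $k=1$, where $p$ is diagonal in the first spin. Finally $e_1pe_1=\delta^{-1}(\sum_aP_a)e_1$. ∎

The right boundary is described in the same way by $P'_a$ and $\lambda'$. The case $d=1$ is a choice of a subset $S$ of the $Q$ states, with $\lambda=|S|$, as in [1].

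## 3 Unitary representation theory

### 3.1 The first boundary

Define $w_x$, for $x\in\mathbb Z$, by

$$
w_0=1,\qquad w_1=y,\qquad w_{x-1}+w_{x+1}=\delta w_x .
$$

Let $X$ be the largest interval containing $0$ on which $w_x>0$. It has at least two points. An integer outside $X$ and adjacent to it is a *wall*.

A *path* is a sequence $x_0=0,x_1,\dots,x_n$ in $X$ with steps $\pm1$. We also allow a straight path to end on a wall. Let $\mathcal P_n(x)$ have as orthonormal basis the paths of length $n$ ending at $x$.

The *path operators* are as follows. The generator $p$ projects onto $x_1=1$. The generator $e_i$ vanishes unless $x_{i-1}=x_{i+1}$, and then

$$
e_i|\dots z,u,z\dots\rangle=\sum_{v=z\pm1,\ v\in X}\frac{\sqrt{w_uw_v}}{w_z}\,|\dots z,v,z\dots\rangle .\tag{3.1}
$$

These operators generate $\bigoplus_x\operatorname{End}\mathcal P_n(x)$. Indeed, suppose they generate the projector $E$ onto a given initial piece $x_0,\dots,x_i$, with $i\ge1$. Then $Ee_iE$ is a non-zero multiple of the projector onto its continuation $x_{i+1}=x_{i-1}$. The other continuation is obtained by subtraction. So all diagonal matrix units are generated, and the moves (3.1) connect any two paths with the same end.

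The path operators obey the relations of $B_N$ on $\mathcal P_N(z)$ unless a term omitted from (3.1) has $w_v<0$. To meet such a wall $n$, a path must reach the adjacent height, step back, return, and then go to $z$. This takes $|n|+|n-z|$ steps. We therefore call $z$ *permitted* if $\mathcal P_N(z)\neq0$ and

$$
|n|+|n-z|>N\quad\text{for every wall $n$ with $w_n<0$ and $|n|<N$.}\tag{3.2}
$$

**Lemma 1.** *A unitary representation $\mathcal H$ of $A_N$ with no trivial subrepresentation is, as a $B_N$-module, $\bigoplus_z\mathcal P_N(z)\otimes K_z$. The sum is over permitted $z$, and the $K_z$ are Hilbert spaces.*

*Proof.* We show by induction that $\mathcal H=\bigoplus_x\mathcal P_n(x)\otimes K^n_x$, with $B_n$ acting by path operators. For $n=1$ take the image and kernel of $p$.

Assume the claim for some $n<N$. Since $e_n$ commutes with $B_{n-1}$, it acts, given $x_{n-1}=z$, by an operator $e^z$ on $K^n_{z-1}\oplus K^n_{z+1}$. Let $\Pi_u$ project onto $K^n_u$. Then

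$$
e^z\Pi_ue^z=\frac{w_u}{w_z}e^z\qquad(u=z\pm1).\tag{3.3}
$$

For $n=1$ this follows from (2.1). For $n\ge2$, compress $e_ne_{n-1}e_n=e_n$ to a path of length $n-1$ ending in $u,z$. This gives (3.3) for one neighbour $u$, and $(e^z)^2=\delta e^z$ gives it for the other.

Suppose $u=\pm n$ is a wall. Positivity in (3.3) forces $\Pi_ue^z=0$. Thus $e_1,\dots,e_n$ annihilate the projector $E$ onto $\mathcal P_n(u)\otimes K^n_u$. This projector comes from $B_n$, so it commutes with the later generators. Moreover $e_{i+1}E=e_{i+1}e_iEe_{i+1}=0$ for $i\ge n$. Its image is a trivial subrepresentation, so $K^n_u=0$.

For $|z|<n$ put $K^{n+1}_z=\operatorname{im}e^z$. By (3.3), for $u\in X$ the map

$$
W_{uz}=(\delta w_z/w_u)^{1/2}\,\Pi_u:\ K_z^{n+1}\to K_u^n
$$

is an isometry, and

$$
\Pi_ve^z\Pi_u=\frac{\sqrt{w_uw_v}}{w_z}\,W_{vz}W_{uz}^* .
$$

For $|u|\le n-2$, the relation $e_{n-1}e_ne_{n-1}=e_{n-1}$ becomes $\sum_zW_{uz}W_{uz}^*=1$. Hence $K_u^n=\bigoplus_zK_z^{n+1}$. For $u=\pm n$, define $K^{n+1}_{\pm(n+1)}$ as the orthogonal complement of the image of $W_{u,u\mp1}$. With these identifications $e_n$ acts by (3.1), which completes the induction.

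At $n=N$ the relations must hold, so only permitted heights occur. ∎

### 3.2 The second boundary

From now on $z$ denotes a height of the parity of $N$, and $u$ one of the opposite parity. Put $\mu_z=y'w_z$ and $\mu_u=w_u$. We label the edge between $x$ and $x+1$ by $j=x+\frac12$ and define edge weights by

$$
c_{1/2}(\beta)=\beta,\qquad c_{x-1/2}(\beta)+c_{x+1/2}(\beta)=\mu_x .\tag{3.4}
$$

Each $c_j$ is affine in $\beta$ with slope $\pm1$. We call $\beta$ *exceptional* if $c_j(\beta)=0$ for some $|j|<N$.

Suppose $\delta=2\cos\gamma$, $y=\sin(\omega_1+\gamma)/\sin\omega_1$ and $y'=\sin(\omega_2+\gamma)/\sin\omega_2$. Then the general solution of the recursion is

$$
c_{z+1/2}=\frac{\cos\phi-\cos(\omega_1+\omega_2+(z+1)\gamma)}{2\sin\omega_1\sin\omega_2},\qquad
c_{z-1/2}=\frac{\cos(\omega_1-\omega_2+(z-1)\gamma)-\cos\phi}{2\sin\omega_1\sin\omega_2}.\tag{3.5}
$$

Its zeros are the $2N$ exceptional points of [1,2].

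A *segment* $(\sigma,\beta)$ consists of a non-empty interval of integers $\sigma\subset[-N,N]$ and a real number $\beta$ such that:

- every $z\in\sigma$ is permitted, and every $u\in\sigma$ lies in $X$;
- $c_j(\beta)>0$ on each edge with both ends in $\sigma$;
- $c_j(\beta)=0$ on each edge with $|j|<N$ that has exactly one end in $\sigma$.

Thus $\beta$ is exceptional unless $\sigma=[-N,N]$.

Let $M_N(\sigma,\beta)=\bigoplus_{z\in\sigma}\mathcal P_N(z)$, with $B_N$ acting by path operators. Let $p'$ vanish on paths with $x_{N-1}\notin\sigma$. Otherwise, writing $c_{uz}=c_{(u+z)/2}(\beta)$, put

$$
p'|\dots u,z\rangle=\sum_{z'=u\pm1,\ z'\in\sigma}\frac{\sqrt{c_{uz}c_{uz'}}}{w_u}\,|\dots u,z'\rangle .\tag{3.6}
$$

**Theorem 1.** *The $M_N(\sigma,\beta)$ are irreducible, unitary and pairwise inequivalent. Every non-trivial irreducible unitary representation of $A_N$ is one of them.*

*Proof.* Consider a $B_N$-module of the form in Lemma 1. An orthogonal projector $p'$ commuting with $B_{N-1}$ is a family of projectors $F_u$ on $K_{u-1}\oplus K_{u+1}$, where $u=x_{N-1}\in X$. Let $\Pi_z$ project onto $K_z$. The last relation in (2.1) is equivalent to

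$$
\sum_{u=z\pm1,\ u\in X}w_u\,\Pi_zF_u\Pi_z=y'w_z\quad\text{on }K_z,\qquad |z|<N .\tag{3.7}
$$

For (3.6), the recursion (3.4) at $u$ says that $F_u$ is a projector, and at $z$ it is (3.7). The $\mathcal P_N(z)$ are inequivalent irreducible $B_N$-modules, and $p'$ links consecutive ones. So $M_N(\sigma,\beta)$ is irreducible. The spaces $K_z$ and the diagonal entries of the $F_u$ recover $\sigma$ and $\beta$.

Conversely, take a non-trivial irreducible unitary representation and apply Lemma 1. Put $K_u=\operatorname{im}F_u$, and $K_u=0$ for $u\notin X$. On the edge $j$ joining $z$ and $u$ define

$$
T_j=\sqrt{w_u}\,F_u\Pi_z:\ K_z\to K_u ,
$$

with $T_j=0$ if $u\notin X$. Let $C_j$ denote $T_j^*T_j$ on $K_z$ and $T_jT_j^*$ on $K_u$. From (3.7) and $\Pi_{u-1}+\Pi_{u+1}=1$ we get

$$
C_{x-1/2}+C_{x+1/2}=\mu_x\quad\text{on }K_x,\qquad |x|<N .
$$

Comparison with (3.4) gives a self-adjoint operator $\hat\beta_x$ on each $K_x$ such that $C_j=c_j(\hat\beta_x)$ for the adjacent edges with $|j|<N$.

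Since $T_jC_j=C_jT_j$, we have $T_j\hat\beta_z=\hat\beta_uT_j$. The blocks of $F_u$ are $T_{j'}^*T_j/w_u$, so $\bigoplus_z1\otimes\hat\beta_z$ commutes with $A_N$. By Schur's lemma it is a real scalar $\beta$. The images of the $T_j$ span $K_u$, so $\hat\beta_u=\beta$ too.

Now both $T_j^*T_j$ and $T_jT_j^*$ equal $c_j(\beta)$. On an edge adjacent to a non-zero $K_x$ there are therefore two possibilities. Either $c_j=0$ and $T_j=0$, or $c_j>0$ and $T_j/\sqrt{c_j}$ is unitary.

Start from a non-zero $K_x$ and extend across positive edges as far as possible. This gives a segment $\sigma$. The unitaries identify all its spaces with one space $K$, and $p'$ takes the form (3.6). Hence $M_N(\sigma,\beta)\otimes K$ is a summand, and irreducibility finishes the proof. ∎

### 3.3 The discrete series: $\delta<2$

**Corollary 1.** *Let $\delta=2\cos\gamma$ with $0<\gamma<\pi/2$, and let $N\ge2\lceil\pi/\gamma\rceil$. Non-trivial unitary representations exist if and only if*

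$$
\gamma=\pi/h,\qquad\omega_1=r\gamma,\qquad\omega_2=r'\gamma\pmod\pi
$$

*for integers $h$ and $1\le r,r'\le h-1$. The irreducible ones, $M(s)$, are labelled by the integers $1\le s\le h-1$ with $s\equiv N+r+r'+1\pmod 2$. They have $\phi=s\gamma$, and in the shifted height $R=r+x$ their intervals are*

$$
\max(s-r',\,r'+1-s)\le R\le\min(s+r',\,2h-s-r'-1).\tag{3.8}
$$

*In particular they all lie at exceptional points.*

*Proof.* We have $w_x=\sin(\omega_1+x\gamma)/\sin\omega_1$ with $0<\omega_1<\pi$, so $|X|\le\lceil\pi/\gamma\rceil$. A wall with $w_n<0$ would violate (3.2) at every height. Both walls are therefore zeros of the sine, which gives $h$ and $r$. Reflecting the chain gives $r'$. Now $X$ is $1\le R\le h-1$.

The edge leaving a segment on the left has weight zero. By (3.5), $\phi=s\gamma$ with $0\le s\le h$ an integer of the stated parity. For $Z=r+z$ in $[0,h]$, the weights $c_{z-1/2}$ and $c_{z+1/2}$ have the signs of

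$$
s-|Z-r'-1|\qquad\text{and}\qquad h-s-|Z+r'+1-h| .
$$

Both are non-negative only if $Z$ lies in (3.8) or $Z=s\pm(r'+1)$. In the latter cases $\mu_z>0$, so the segment must contain $z\pm1$. The next edge in that direction has negative weight, so these cases are excluded.

For $s=0,h$ the range (3.8) contains no such $Z$. For the other values of $s$, the same signs show that (3.8) has positive interior edges and zero bounding edges. ∎

## 4 Potts spectra within XXZ spectra

### 4.1 Removing two sites

We extend the definitions to $N=1$, where there are just two idempotents, and to $N=0$, where there is a single generator. This generator acts as $\beta$ on $V_0=M_0=\mathbb C$. On $\mathcal H_0=U\otimes U'$ it acts as

$$
\Theta=\frac1{\sqrt Q}\sum_aP_a\otimes P'_a .\tag{4.1}
$$

We write $M_n(\sigma,\beta)$ for the module of $\sigma\cap[-n,n]$, which is zero if the intersection is empty. The following is a form of the localization used in [15].

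**Lemma 2.** *Put $e=e_{N-1}$. For $N\ge3$ the algebra $eA_Ne$, with unit $e/\delta$, is generated by $eB_{N-2}$ and $p''=\delta^{-1}ee_{N-2}p'e$. For $N=2$ it is generated by $p''=\delta^{-1}epp'e$. With $p''$ as the new right generator,*

$$
eV_N(\beta)\cong V_{N-2}(\beta),\qquad eM_N(\sigma,\beta)\cong M_{N-2}(\sigma,\beta),\qquad e\mathcal H_L\cong\mathcal H_{L-1}.
$$

*Proof.* The usual induction on $e_nB_ne_n\subset B_{n-1}e_n$ gives $B_{n+1}=B_n+B_ne_nB_n$. Now $eA_Ne$ is generated by $eB_{N-1}e$ and $eB_{N-1}p'e$, and $B_{N-2}$ commutes with $e$ and $p'$. The first claim follows.

For $V_N$, the image of $e$ consists of the vectors $v\otimes\Omega$. Two uses of (2.3) move $p'$ to site $N-2$.

For $M_N$, the image is spanned by paths of length $N-2$ ending at $z$, followed by $\sum_v\sqrt{w_v/w_z}\,|z,v,z\rangle$. If $x_{N-3}=u$, the matrix element of $p''$ from $z$ to $z'$ is

$$
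\sqrt{\frac{w_u}{w_z}}\cdot F_u(z',z)\cdot\frac{\sqrt{w_zw_{z'}}}{w_u}\cdot\sqrt{\frac{w_u}{w_{z'}}}=F_u(z',z).
$$

For $\mathcal H_L$, the last spin is in the uniform state, and $p''=\sum_a|a\rangle\langle a|_{L-1}\otimes P'_a$.

For $N=2$ the three evaluations give $\Omega^*(p\otimes p')\Omega=\beta$, $c_{1/2}=\beta$ and $\Theta$. ∎

Iterating the lemma on $V_N(\beta)$ gives the relation $IJI=bI$ of [1], with $b=\beta/(yy')$.

**Theorem 2.** *$M_N(\sigma,\beta)$ is a composition factor of the XXZ representation $V_N(\beta')$ if and only if $\beta'=\beta$.*

*Proof.* For an idempotent $e$ in an algebra $A$, the functor $M\mapsto eM$ is exact. It gives a bijection between irreducible $A$-modules with $eM\ne0$ and irreducible $eAe$-modules [16, §6.2]. By Lemma 2 we may therefore lower $N$ by two as long as $eM\neq0$.

The case $N=0$ is immediate. For $N=1$ and $\sigma=[-1,1]$ we have two rank one idempotents with $0<\beta<1$, and such a pair is determined up to conjugacy by $\operatorname{tr}pp'$.

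The symmetry $p\to1-p$, $x\to-x$ reduces the remaining cases to $\sigma=\{N\}$ and $\sigma=\{N-1,N\}$. Here $M$ is one-dimensional, with $p=1$, $e_i=0$ and $p'=\epsilon$, where $\epsilon=0,1$ respectively. Also $w_0,\dots,w_{N-1}>0$ and $c_{N-1/2}(\beta)=\epsilon w_{N-1}$.

In the XXZ representation $\operatorname{tr}(g^{2x}p)=w_x$. Adding a $2\times2$ matrix to its adjugate then gives

$$
g^xpg^x+g^{-x}(1-p)g^{-x}=w_x .
$$

It follows that

$$
c_{u+1/2}(\beta')=\operatorname{tr}(p'g^upg^u),\qquad c_{u-1/2}(\beta')=\operatorname{tr}\big(p'g^{-u}(1-p)g^{-u}\big),\tag{4.2}
$$

because the right-hand sides obey (3.4), with initial value (2.4).

Let $\pi_x=g^xpg^x/w_x$. This idempotent has image spanned by $g^xt_+$ and kernel spanned by $g^{-x}t_-$; these are trigonometric versions of Baxter's vertex-face vectors [17]. We have

$$
(\pi_x\otimes1)\Omega=w_x^{-1}\,g^xt_+\otimes g^{-x-1}t_-,\qquad
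(\pi_x\otimes1)\Omega\Omega^*(\pi_x\otimes1)=\frac{w_{x+1}}{w_x}\,\pi_x\otimes(1-\pi_{x+1}).
$$

Define elements of the algebra by Wenzl's recursion,

$$
E_1=p,\qquad E_{n+1}=E_n-\frac{w_{n-1}}{w_n}E_ne_nE_n .
$$

Then $E=E_N$ acts as $1$ on $M$, and as the rank one idempotent $\pi_0\otimes\dots\otimes\pi_{N-1}$ on $V_N(\beta')$. On the latter space $pE=Ep=E$, $e_iE=Ee_i=0$ and, by (4.2),

$$
Ep'E=\frac{c_{N-1/2}(\beta')}{w_{N-1}}\,E .
$$

If $M$ is a composition factor, this coefficient must be $\epsilon$, so $\beta'=\beta$.

Conversely, let $\beta'=\beta$. In the eigenbasis of $\pi_{N-1}$ the matrix $p'$ has diagonal $(\epsilon,1-\epsilon)$ and determinant zero, so it is triangular. Hence $p'E=\epsilon E$ or $Ep'=\epsilon E$. Thus $M$ is a submodule or a quotient. ∎

### 4.2 Decomposition of the Potts chain

Now $N$ is even. A *complete segment* is a pair $(\sigma,\beta)$ with $\sigma\subset X$ a possibly infinite interval, $c_j(\beta)>0$ inside $\sigma$, and $c_j(\beta)=0$ on the edges leaving it. It is determined by $\beta$ and any one of its heights. It is also determined by one of its ends.

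Put $m=\sum_a\operatorname{rank}P_a\,\operatorname{rank}P'_a$. Define $k_x=0$ outside $X$, and in $X$

$$
k_z=dd'\,w_z,\qquad k_u=dd'\,y'w_u+(-1)^{(u-1)/2}\,(m-dd'\,yy').\tag{4.3}
$$

**Theorem 3.** *For any $Q\ge2$ and any two boundary generators (2.5), there is a family $\Sigma$ of complete segments, independent of $L$, such that*

$$
\mathcal H_L\cong\bigoplus_{(\sigma,\beta)\in\Sigma}M_{2L}(\sigma,\beta).
$$

*It is determined by two rules.*

*(a) The values of $\beta$ for the members containing $0$ are the eigenvalues of $\Theta$, with multiplicity.*

*(b) Exactly $k_x$ members contain the height $x$.*

*Consequently, for all couplings in (2.2),*

$$
\det(\mathcal E-H)\big|_{\mathcal H_L}=\prod_{(\sigma,\beta)\in\Sigma}\det(\mathcal E-H)\big|_{M_{2L}(\sigma,\beta)},\tag{4.4}
$$

*and each factor divides the characteristic polynomial of the $2L$-site XXZ chain $V_{2L}(\beta)$.*

*Proof.* The space $\mathcal H_{L+1}$ is a direct sum of irreducible unitary representations. Apply $e$, which annihilates the trivial ones. By Theorem 1 and Lemma 2, $\mathcal H_L$ is a sum of segment modules with heights in $X$, and its segments are the non-empty truncations of those of $\mathcal H_{L+1}$. Taking unions over $L$ gives $\Sigma$. The case $L=0$ gives (a).

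Height $0$ is permitted for all $L$, so $w$ vanishes on the walls. Hence $\Lambda w=\delta w$, where $\Lambda$ is the adjacency matrix of $X$.

Let $k_x$ for now be the number of members containing $x$. Counting the dimension of $\mathcal H_L$ and the rank of $p$ gives

$$
(\Lambda^{2L}k)_0=dd'Q^L\quad(L\ge0),\qquad(\Lambda^{2L-1}k)_1=\lambda dd'Q^{L-1}\quad(L\ge1).\tag{4.5}
$$

The second equation is absent if $1\notin X$. These equations determine $k_0,k_2,k_{-2},k_4,\dots$ in turn, and $k_z=dd'w_z$ solves them.

Next put $k'_z=k_{z-1}+k_{z+1}$. Counting the ranks of $p'$ and $pp'$ gives

$$
(\Lambda^{2L-2}k')_0=\lambda'dd'Q^{L-1}\quad(L\ge1),\qquad(\Lambda^{2L-3}k')_1=\lambda\lambda'dd'Q^{L-2}\quad(L\ge2).
$$

Comparison with (4.5) shows that

$$
k_{z-1}+k_{z+1}=\lambda'k_z\qquad(z\in X).\tag{4.6}
$$

The rank of $pp'$ on $\mathcal H_1$ gives $k_1=m$. Solving (4.6) yields (4.3).

To see that the rules determine $\Sigma$, start from (a) and take $l=1,2,\dots$ in turn. The number of members starting at $l$ is $k_l$ minus the number already found that contain $l$. Their $\beta$ is the root of $c_{l-1/2}$. Negative heights are treated in the same way.

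The last statement follows from Theorem 2. ∎

The only XXZ chains needed are therefore those at the eigenvalues of $\Theta$ and at exceptional points. In most cases the recursion has a closed solution, proved in the appendix.

**Proposition 2.** *Suppose that $\lambda(Q-\lambda)<Q$, or $\lambda'(Q-\lambda')<Q$, or $d=d'=1$. Then exactly $\max(0,k_l-k_{l-1})$ members of $\Sigma$ have left end $l$, and exactly $\max(0,k_l-k_{l+1})$ have right end $l$.*

This covers all boundary terms for $Q\le3$, and all subset boundary terms for every $Q$.

### 4.3 $2$ and $3$-state Potts

The complete segments are those of Corollary 1. By (3.5), $M(s)$ lies in the XXZ chain with

$$
b=\frac{\cos s\gamma-\cos(r+r'+1)\gamma}{2\sin(r+1)\gamma\,\sin(r'+1)\gamma}.
$$

For the Ising model $h=4$ and $r=r'=2$. The boundary terms $(+,+)$ give $M(1)$ with $b=\sqrt2$, and $(+,-)$ give $M(3)$ with $b=0$.

For $Q=3$ we have $h=6$. Corollary 1 allows only $\lambda=3,2,\frac32,1,0$, for $r=1,\dots,5$, in agreement with [7]. For integer $\lambda$, either the $P_a$ or the $1-P_a$ are mutually orthogonal, so we get direct sums of subset terms.

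For $\lambda=\frac32$ the involutions $\rho_a=2P_a-1$ sum to zero. Then $\rho_1$ and $(\rho_1+2\rho_2)/\sqrt3$ are anticommuting involutions. There is thus one further irreducible boundary term, in which $U=\mathbb C^2$ and the $P_a$ project onto three lines at angles of $60^\circ$. We call it "new", since $r=3$ is the label expected for the new boundary condition of [18], realized in height models in [19].

Labelling the states by $A,B,C$, we obtain:

| Boundary terms | $(r,r')$ | $k$ at $R=1,\dots,5$ | $\mathcal H_L$ | Values of $b$ |
|---|---|---|---|---|
| $(A,A)$ | $(4,4)$ | $1,1,0,1,1$ | $M(1)\oplus M(5)$ | $\sqrt3,\ -\sqrt3$ |
| $(A,B)$ | $(4,4)$ | $0,1,1,1,0$ | $M(3)$ | $0$ |
| $(A,AB)$ | $(4,2)$ | $1,1,1,1,1$ | $M(3)$ | $\sqrt3/2$ |
| $(A,BC)$ | $(4,2)$ | $0,1,2,1,0$ | $M(1)\oplus M(5)$ | $\sqrt3,\ 0$ |
| $(AB,AB)$ | $(2,2)$ | $0,1,2,1,0$ | $M(1)\oplus M(5)$ | $\sqrt3/2,\ 0$ |
| $(AB,BC)$ | $(2,2)$ | $1,1,1,1,1$ | $M(3)$ | $\sqrt3/4$ |
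| (new, $A$) | $(3,4)$ | $1,1,2,1,1$ | $M(2)\oplus M(4)$ | $2/\sqrt3,\ 0$ |
| (new, $AB$) | $(3,2)$ | $1,2,2,2,1$ | $M(2)\oplus M(4)$ | $\sqrt3/2,\ 1/(2\sqrt3)$ |
| (new, new) | $(3,3)$ | $2,3,4,3,2$ | $M(1)\oplus2M(3)\oplus M(5)$ | $2/\sqrt3,\ 1/\sqrt3,\ 0$ |

The first six rows give the values of $b$ found numerically in [1], now for every $L$.

### 4.4 Four or more states

For subsets $S,T$ we have $\Theta=|S\cap T|/\sqrt Q$.

**Corollary 2.** *This value of $\beta$ is exceptional (for $L\ge1$) if and only if one of the four sets $S\cap T$, $S\setminus T$, $T\setminus S$, $(S\cup T)^c$ is empty. Otherwise $V_{2L}(\beta)$ is irreducible and is a direct summand of the Potts chain.*

The proof is in the appendix. The second case first occurs at $Q=4$, with $(AB,BC)$. There $k_x=1$ and $c_j=\frac12$ throughout, so the whole Potts chain is equivalent to one XXX chain with perpendicular boundary fields. The statement in [1] that the Potts representations always lie at exceptional points therefore fails for $Q\ge4$.

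At $Q=4$ there is also a continuous family. Let $\mathbf n_1,\dots,\mathbf n_4$ be the images of a unit vector $\mathbf n$ under the identity and the rotations by $\pi$ about the coordinate axes. Take $P_a=\frac12(1+\mathbf n_a\cdot\boldsymbol\sigma)$, with $\boldsymbol\sigma$ the Pauli matrices, and define $P'_a$ from $\mathbf n'$ in the same way. Then $y=y'=1$, $k_x=4$ and

$$
\Theta=\tfrac12\Big(1+\sum_{i=1}^3n_in'_i\,\sigma^i\otimes\sigma^i\Big).
$$

The eigenvalues of $\Theta$ are $\beta_a=\frac12(1-\mathbf n\cdot\mathbf n'_a)$. If no $\mathbf n'_a$ equals $\pm\mathbf n$, all four segments are $\mathbb Z$, and

$$
\mathcal H_L\cong\bigoplus_{a=1}^4V_{2L}(\beta_a).
$$

The Potts spectrum is then exactly that of four XXX chains with boundary fields along $\mathbf n$ and $\mathbf n'_a$. By continuity the spectra agree, with multiplicities, for all $\mathbf n,\mathbf n'$. This is a boundary version of the known relation between the Ashkin-Teller and XXZ chains [20].

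## 5 Conclusion

We have classified the irreducible unitary representations of the 2BTL algebra and found the XXZ chain containing each non-trivial one. A Potts chain with local Hermitian boundary generators is determined, as a representation, by $Q$, $\lambda$, $\lambda'$ and the spectrum of the matrix $\Theta$. Its spectrum is given by (4.4) at every length.

Integrability was not used, so the results also hold for inhomogeneous and off-critical chains. We have not treated non-Hermitian Potts boundary generators or the finite size scaling limit.

## Appendix A: Multiplicities

### A.1 Proof of Proposition 2

The difference $k_l-k_{l-1}$ is the number of members starting at $l$ minus the number ending at $l-1$. It suffices to show that these cannot both be non-zero. Suppose that they are.

If $y'=0$, every segment is a single even height, and this is impossible. So $\mu_x>0$ on $X$, and both segments have at least two heights. The weights of their next edges are non-negative, which gives

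$$
\mu_{l-2}\ge\mu_{l-1},\qquad\mu_{l+1}\ge\mu_l .
$$

Put $\lambda_x=\delta w_{x+1}/w_x$, so that $Q-\lambda_x=\delta w_{x-1}/w_x$. Let $z$ be the even one of $l-2,l-1$. The inequalities become

$$
\lambda_z\le\nu\le\lambda_{z+2},\tag{A.1}
$$

where $\nu=\lambda'$ for even $l$ and $\nu=Q-\lambda'$ for odd $l$.

The quantity $\kappa=w_{x+1}w_{x-1}-w_x^2$ is independent of $x$ and equals $\lambda(Q-\lambda)/Q-1$. Moreover

$$
\lambda_{x+1}-\lambda_x=\frac{\delta\kappa}{w_xw_{x+1}},\qquad\lambda_x(Q-\lambda_x)=Q\Big(1+\frac\kappa{w_x^2}\Big).
$$

Thus (A.1) forces $\kappa\ge0$. By concavity it also forces $\nu(Q-\nu)\ge Q$. This excludes the first two hypotheses.

There remains $d=d'=1$, with integers $2\le\lambda,\lambda'\le Q-2$. Here $X=\mathbb Z$. By the symmetry $p\to1-p$ we may take $l\ge1$, so $z\ge0$. If $z\ge2$ then

$$
Q-2\le Q-\frac\lambda{\lambda-1}=\lambda_2\le\lambda_z\le\nu\le Q-2 .
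$$

Hence $\lambda=2$ and $w_2=1$. Also either $z=2$, or $\kappa=0$ and $w_x=1$ for all $x$. In every case $k_z=w_z=1$, so a unique member contains $z$.

For an edge $j$, sum $c_j(\beta)$ over the members containing both its ends. These sums obey the recursion (3.4) with right-hand side $\mu_xk_x$, and equal $\operatorname{tr}\Theta=k_1/\delta$ at $j=\frac12$. By (4.6), the expression $w_{z'}k_u/\delta$ on the edge joining an even $z'$ to an odd $u$ has the same two properties. The member through $z$ therefore has $c_{z+1/2}=k_{z+1}/\delta$.

- If $l=z+1$, this member ends at $z$. Then $k_{z+1}=0$, and nothing starts at $l$.
- If $l=z+2$, this member ends at $z+1$. Then $c_{z+1/2}=w_{z+1}$, so $k_{z+1}=\delta w_{z+1}=1+k_{z+2}$. The other $k_{z+2}$ members through $z+1$ start there, and so contain $z+2$. Again nothing starts at $l$.

Both cases are contradictions. ∎

### A.2 Proof of Corollary 2

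By (3.4), the weights $c_{1/2},c_{3/2},c_{-1/2},c_{-3/2}$ are the sizes of the four sets divided by $\sqrt Q$. If one set is empty, $\beta$ is exceptional.

Otherwise $2\le\lambda,\lambda'\le Q-2$, so $\kappa\ge0$ and $X=\mathbb Z$. For even $z\ge2$ we have

$$
\lambda_z\ge\lambda_2\ge Q-2\ge\max(\lambda',Q-\lambda'),
$$

which says that $\mu_{z-1}\le\mu_z\le\mu_{z+1}$. Hence $c_{j+2}-c_j=\mu_{j+3/2}-\mu_{j+1/2}\ge0$ for $j\ge\frac12$, and all these weights are positive. Replacing $S$ by its complement treats $j\le-\frac12$.

The segment through $0$ is therefore $\mathbb Z$. Its module has dimension $2^{2L}$, so by Theorem 2 it is $V_{2L}(\beta)$. ∎

## References

[1] A. Nichols, *The Temperley-Lieb algebra and its generalizations in the Potts and XXZ models*, hep-th/0509069.

[2] J. de Gier and A. Nichols, *The two-boundary Temperley-Lieb algebra*, math/0703338.

[3] Z. Daugherty and A. Ram, *Calibrated representations of two boundary Temperley-Lieb algebras*, arXiv:2009.02812.

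[4] C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy, *The orientifold Temperley-Lieb algebra*, arXiv:2601.04012.

[5] J. Dubail, J. L. Jacobsen and H. Saleur, *Conformal two-boundary loop model on the annulus*, arXiv:0812.2746.

[6] Y. Ikhlef and A. Morin-Duchesne, *Temperley-Lieb modules and local operators for critical ADE models*, arXiv:2602.15742.

[7] S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samoilenko, *On sums of projections*, Funct. Anal. Appl. 36 (2002) 182.

[8] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983) 1.

[9] H. Wenzl, *On sequences of projections*, C. R. Math. Rep. Acad. Sci. Canada 9 (1987) 5.

[10] P. Martin and H. Saleur, *The blob algebra and the periodic Temperley-Lieb algebra*, hep-th/9302094.

[11] C. Bowman, E. Norton and J. Simental, *Unitary representations of cyclotomic Hecke algebras at roots of unity: combinatorial classification and BGG resolutions*, J. Inst. Math. Jussieu (2024).

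[12] S. A. Kruglyak and A. V. Roiter, *Locally scalar graph representations in the category of Hilbert spaces*, Funct. Anal. Appl. 39 (2005) 91.

[13] N. D. Popova and A. V. Strelets, *On ∗-representations of a class of algebras with polynomial growth related to Coxeter graphs*, Methods Funct. Anal. Topology 17 (2011) 252.

[14] P. P. Kulish and A. A. Stolin, *Deformed Yangians and integrable models*, Czech. J. Phys. 47 (1997) 1207.

[15] P. Martin, R. M. Green and A. Parker, *Towers of recollement and bases for diagram algebras: planar diagrams and a little beyond*, J. Algebra 316 (2007) 392.

[16] J. A. Green, *Polynomial Representations of $GL_n$*, Lecture Notes in Mathematics 830, Springer (1980).

[17] R. J. Baxter, *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II*, Ann. Phys. 76 (1973) 25.

[18] I. Affleck, M. Oshikawa and H. Saleur, *Boundary critical phenomena in the three-state Potts model*, cond-mat/9804117.

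[19] R. E. Behrend and P. A. Pearce, *Integrable and conformal boundary conditions for sl(2) A-D-E lattice models and unitary minimal conformal field theories*, hep-th/0006094.

[20] F. C. Alcaraz, M. N. Barber and M. T. Batchelor, *Conformal invariance, the XXZ chain and the operator content of two-dimensional critical systems*, Ann. Phys. 182 (1988) 280.
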